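\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The polychromatic number of the plane for block colourings is six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os asked for the least number of colours with which the plane can be coloured so that each colour omits some distance. Six colours have been known to suffice since 1970. It is shown that six are necessary if each colour class consists of blocks that are smaller than its omitted distance and are further than that distance apart. The blocks need not be connected or measurable.
\end{abstract}

\section{Introduction}
A colouring of $\mathbb{E}^2$ has \emph{type} $(d_1,\dots,d_r)$ if, for each $i$, no two points of colour $i$ are at distance $d_i>0$. The least $r$ for which a colouring of some type exists is the \emph{polychromatic number} $\chi_p$ of the plane. The problem of finding it is due to Erd\H os; its history is given in Soifer's book \cite{book}.

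Raiskii \cite{raiskii} proved that $\chi_p\geq 4$, and his paper contains Stechkin's colouring of type $(1,1,1,1,\frac12,\frac12)$. Other six-colourings were found by Woodall \cite{woodall} and Soifer \cite{soifer}. D\'ucz and Varga \cite{dv} recently obtained a finite unit distance graph with independence ratio below $1/4$, and averaging over the translates of its scaled copies gives $\chi_p\geq5$. It remains to decide whether five colours can suffice. A numerical search by Mundinger, Zimmer, Kiem, Spiegel and Pokutta \cite{neural} did not find such a colouring.

Following Keleti, Matolcsi, de Oliveira Filho and Ruzsa \cite{kmor}, call $A\subseteq\mathbb{E}^2$ a \emph{$d$-block set} if it can be partitioned into \emph{blocks} so that points of the same block are at distance less than $d$, and points of different blocks are at distance greater than $d$. A \emph{block set} is a $d$-block set for some $d>0$. The colour classes of Stechkin and of Soifer are block sets. It was shown in \cite{kmor} that a measurable block set has upper density less than $1/4$, which again excludes only four colours.

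More is known if all the distances are equal. Thomassen \cite{thomassen} proved that a map needs seven colours if its regions have diameter less than $1$ and regions of the same colour are more than $1$ apart; for other classes of maps, see Sokolov and Voronov \cite{sv}. OpenAI \cite{openai} proved that every five-colouring of $\mathbb{E}^2$ has a monochromatic pair at distance $1$. Neither result covers unequal distances, and Thomassen's bound is false for them.

Here the problem of Erd\H os is solved for block sets.

\begin{theorem}\label{main}
Let $d_1,\dots,d_5$ be positive numbers, and for each $i$ let $A_i$ be a $d_i$-block set. Then $A_1\cup\dots\cup A_5\neq\mathbb{E}^2$. On the other hand, $\mathbb{E}^2$ is a union of six closed block sets.
\end{theorem}

A set is a $d$-block set exactly when it omits the distance $d$ and the relation $|xy|<d$ is transitive on it. So the lower bound can be restated for arbitrary colourings.

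\begin{corollary}
Every five-colouring of $\mathbb{E}^2$ has a colour class that, for every $d>0$, contains either two points at distance $d$, or three points $x,y,z$ with $\max(|xy|,|yz|)<d<|xz|$.
\end{corollary}

Removing the second alternative would give $\chi_p=6$ with no restriction on the colour classes. That is not achieved here.

\section{Proof of Theorem \ref{main}}

Suppose that $A_1,\dots,A_5$ cover the plane, and number them so that $d_1\geq\dots\geq d_5$. The lemmas below force all five distances to be equal. The result of \cite{openai} is used only to exclude that last case.

Replace each block of $A_i$ by its closure, and say that it has \emph{colour} $i$. Blocks of colour $i$ are now non-empty compact sets of diameter at most $d_i$, and any two of them are at distance at least $d_i$. A bounded set meets only finitely many blocks. Blocks of different colours may overlap, and are always regarded as distinct.

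Let $G$ be the graph on the blocks in which two blocks of colours $i\neq j$ are adjacent if they meet, and either $d_i\neq d_j$ or their intersection is infinite. The first lemma is a one-sided form of the observation, used by Thomassen \cite{thomassen}, that the neighbours of a region have different colours.

\begin{lemma}\label{l:contact}
Let $v$ be a block of colour $j$, and let $i\neq j$ satisfy $d_i\geq d_j$. If two distinct blocks $u,u'$ of colour $i$ meet $v$, then $d_i=d_j$, and $|xy|=d_i$ for all $x\in u\cap v$ and $y\in u'\cap v$. In any case, $v$ has at most one neighbour of colour $i$ in $G$.
\end{lemma}
\begin{proof}
Such points satisfy $d_i\leq|xy|\leq d_j$, which gives the first statement. If $u\cap v$ has two points, then $u'\cap v$ lies on two distinct circles and is finite. So $u$ and $u'$ are not both adjacent to $v$.
\end{proof}

The topology of the plane enters through a parity count. Finite graphs on the blocks (not necessarily subgraphs of $G$) are identified with their edge sets and are added modulo $2$. Such a graph is \emph{even} if all its degrees are even; it is then an edge-disjoint union of cycles. A \emph{system} is a family of even graphs, possibly with repetitions, such that:
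\begin{itemize}
\item each block belongs to finitely many members;
\item the diameter of the union of the blocks of a member is bounded uniformly;
\item each edge belongs to an even number of members.
\end{itemize}
A \emph{labelling} is a map $\rho$ from blocks to blocks such that the distance between $v$ and $\rho(v)$ is bounded uniformly. When a labelling is defined below, every block that is not given a label is labelled by itself.

Fix a point $p(v)$ in each block $v$. There are countably many blocks, so there is a point $o$ lying on no segment $p(u)p(v)$, and a ray from $o$ containing no point $p(v)$. For an even graph $C$, let $w_\rho(C)\in\mathbb{Z}/2\mathbb{Z}$ be the parity of the number of edges $uv$ of $C$ for which the segment $p(\rho(u))p(\rho(v))$ meets the ray. The function $w_\rho$ is additive. On a cycle, it is the parity of the winding number about $o$ of the corresponding closed polygon. Hence it vanishes on all but finitely many members of a system. It also vanishes on $C$ if every edge of $C$ joins blocks with the same label, or if $C$ carries at most two labels, since every cut of an even graph has even size.

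Call a system \emph{essential} if $\sum_C w_\rho(C)=1$ for every labelling $\rho$. By additivity, the following operations turn essential systems into essential systems. Members may be \emph{split}: each is written as a finite sum of even graphs on its own vertices, and is replaced by the summands. Disjoint groups of members, of uniformly bounded diameter, may be \emph{merged}: each group is replaced by its sum. In particular, equal members may be cancelled in pairs.

A \emph{cell} is an induced cycle of $G$ whose blocks have a common point. The blocks of a cell have distinct colours. If two non-consecutive blocks of a cell have colours $i$ and $j$, then $d_i=d_j$.

\begin{lemma}\label{l:cells}
There is an essential system $\mathcal Z$ whose members are distinct cells.
\end{lemma}
\begin{proof}
Let $F$ be the union of those intersections of two distinct blocks that are finite. Since $F$ is countable, coordinates can be chosen so that no point of $F$ has a dyadic rational coordinate. Each point of the plane has a neighbourhood that meets only blocks containing that point. By compactness, each unit square of the integer grid can therefore be cut into $4^k$ equal closed squares, with $k$ depending on the unit square, so that the blocks meeting any one small square have a common point. Regard the small squares as the faces of a plane graph whose vertices are all their corners.

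For each vertex $x$, choose a block $\beta(x)$ containing it. Let $xy$ be an edge of the plane graph. Finitely many blocks meet the segment $xy$, and they cover it. As the segment avoids $F$, any two blocks that share a point of it are adjacent. Since the segment is connected, there is a walk in $G$ from $\beta(x)$ to $\beta(y)$ through blocks meeting $xy$. Fix one such walk for each edge. For a face $Q$, let $C_Q$ be the sum of the walks along its boundary. Each walk is used twice, so the graphs $C_Q$ form a system.

Let $\rho$ be a labelling, and let $S=[-N,N]^2$, where $N$ is a large integer. Faces outside $S$ have $w_\rho(C_Q)=0$. The sum of $C_Q$ over the faces in $S$ is the sum of the walks along $\partial S$. The corresponding closed polygon can be parametrised by $\partial S$ with displacement bounded independently of $N$, so it winds once about $o$. Thus the system is essential.

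The blocks of $C_Q$ have a common point, and a cycle with a chord is a sum of two shorter cycles. So each $C_Q$ splits into cells. Cancelling equal pairs gives $\mathcal Z$.
\end{proof}

\begin{lemma}\label{l:label}
There is a labelling under which every cycle of $G$ whose blocks have distinct colours from $\{1,2,3,4\}$ carries at most two labels.
\end{lemma}
\begin{proof}
Label each block of colour $2$ or $3$ by its neighbour of colour $1$, if it has one. Call a path in $G$ with one or two edges a \emph{bridge} if its blocks have distinct colours from $\{1,2,3\}$. A bridge with two edges contains a block of colour $1$, and so its middle block has the same label as one of its ends.

Let $v$ have colour $4$, and let $N(v)$ be the set of its neighbours of colours $1,2,3$. By Lemma~\ref{l:contact}, these have distinct colours. The label of $v$ will be chosen so that
\begin{equation}\label{e:bridge}
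|\{\rho(u),\rho(v),\rho(u')\}|\leq2\quad\text{whenever a bridge joins }u,u'\in N(v).
\end{equation}
If $N(v)$ is empty, there is nothing to arrange. If it carries one or two labels, give $v$ any of them.

Otherwise, $N(v)$ consists of blocks $a,b,c$ of colours $1,2,3$, respectively, with three different labels. Suppose that $c$ is joined by bridges to both $a$ and $b$. Since $\rho(c)\neq\rho(a)$, the first bridge is not an edge. So it is a path $ab'c$, where $b'$ has colour $2$ and $\rho(b')=\rho(a)$. Since $\rho(b)\neq\rho(c)$, the second bridge does not pass through a block of colour $1$. So it is the edge $bc$. Lemma~\ref{l:contact}, applied to $c$, gives $b=b'$, contrary to $\rho(b)\neq\rho(a)$. Hence at most two of the three pairs in $N(v)$ are joined by bridges, and some block of $N(v)$ belongs to all such pairs. Giving its label to $v$ ensures (\ref{e:bridge}).

Now take a cycle as in the statement. If it has no block of colour $4$, it is a triangle with a single label. If it has one, deleting that block leaves a bridge, whose labels are those of its ends, and (\ref{e:bridge}) applies.
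\end{proof}

\begin{lemma}\label{l:45}
The distances satisfy $d_4=d_5$.
\end{lemma}
\begin{proof}
Suppose that $d_4>d_5$. For each block $v$ of colour $5$, merge the cells of $\mathcal Z$ containing $v$. The edges at $v$ cancel. All other blocks of these cells meet $v$, so by Lemma~\ref{l:contact} they have distinct colours. Split the merged graphs into cycles. Every member of the resulting essential system is a cycle of $G$ with distinct colours from $\{1,2,3,4\}$. For the labelling in Lemma~\ref{l:label}, $w_\rho$ vanishes on every member, which is impossible.
\end{proof}

The remaining lemmas deal with ties among the distances. Call a triangle $abc$ of blocks \emph{short} if points can be chosen in $a\cap b$, $b\cap c$ and $c\cap a$ with all mutual distances less than $d_1$.

\begin{lemma}\label{l:reduce}
Suppose that $d_2>d_4$.
\begin{enumerate}
\item[(i)] There is an essential system consisting of triangles $abc$ and quadrilaterals $acbc'$, in which consecutive blocks meet, $a,b,c$ have the colours $1,2,3$ in some order, and $c'$ has the colour of $c$.
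\item[(ii)] If also $d_1=d_3$, the system can be chosen to consist of distinct triangles, each of which is short or has at least two edges in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
No four of the distances are equal. Hence there is no cell of length $5$, and in a cell of length $4$ the two pairs of opposite blocks have different distances. By Lemma~\ref{l:45}, the pair with the larger distance has its colours in $\{1,2,3\}$. Split each such cell of $\mathcal Z$ along the diagonal joining this pair. Now every member is a triangle whose blocks have a common point, and every edge at a block of colour $4$ or $5$ is in $G$.

Call a component of the subgraph of $G$ induced by the colours $4$ and $5$ a \emph{clump}. By Lemmas~\ref{l:contact} and~\ref{l:45}, a clump is a single block $v$ or an adjacent pair $v,v'$. Each triangle contains blocks of at most one clump. For each clump, merge the triangles containing its blocks. The edges at the clump cancel. As before, let $N(v)$ be the set of neighbours of $v$ of colours $1,2,3$; it has at most one block of each colour. Every remaining edge joins two blocks that meet, and lies within $N(v)$ or within $N(v')$.

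Split the merged graphs into cycles. A cycle contained in $N(v)$ or in $N(v')$ is a triangle. Any other cycle passes through two blocks of $N(v)\cap N(v')$. Then $N(v)=\{a,b,c\}$, $N(v')=\{a,b,c'\}$, and the cycle is $acbc'$. This proves (i).

Now let $d_1=d_3$. A member that took no part in a merger has a common point, so it is short. A member arising from a clump $\{v\}$ is a triangle, and the two ends of each of its edges share a point of $v$. It is short because $d_4<d_1$.

Consider a clump $\{v,v'\}$, and an edge of its merged graph that is not in $G$. This edge is a diagonal of a cell of length $4$, whose other two blocks have colours $4$ and $5$. One of these is in the clump, say $v$. The other block $s$ is not adjacent to $v$, so $s\neq v'$. Let $x$ be a common point of the cell. By Lemma~\ref{l:contact}, the infinite set $v\cap v'$ lies on a circle with centre $x$. This determines $x$ from the clump. Thus there is a single point $x$ that belongs to both ends of every edge of the merged graph that is not in $G$.

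In a quadrilateral $acbc'$ from this clump, Lemma~\ref{l:contact} shows that each of $a,b$ is an end of such an edge. So $x\in a\cap b$, and the quadrilateral can be split along $ab$. If a triangle from this clump now has two edges outside $G$, then all its blocks contain $x$, and it is short. Cancelling equal pairs gives (ii).
\end{proof}

\begin{lemma}\label{l:24}
The distances satisfy $d_2=d_4$.
\end{lemma}
\begin{proof}
Suppose that $d_2>d_4$, and take the system in Lemma~\ref{l:reduce}(i).

If $d_1>d_2$, each block of colour $2$ or $3$ meets at most one block of colour $1$; use that block, when it exists, as its label. In a quadrilateral $acbc'$, the block $c$ cannot have colour $1$. So $a$ or $b$ has colour $1$ and is the label of both $c$ and $c'$. Every member carries at most two labels, a contradiction.

If $d_2>d_3$, each block of colour $3$ meets at most one block of colour $1$ and at most one of colour $2$. Label it by the former, when it exists. In a quadrilateral $acbc'$, the blocks $c,c'$ must have colour $3$. Again every member carries at most two labels.

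Hence $d_1=d_2=d_3$, and this distance may be taken to be $1$. Use the system in Lemma~\ref{l:reduce}(ii). For a block $u$ that occurs in it, let $L(u)$ be the graph formed by the edges $bc$ for which $ubc$ is a member. This graph is bipartite, with sides given by the colours, and its degrees are positive and even. The plane has no four points at mutual distance $1$, so by Lemma~\ref{l:contact} each side has two or three vertices.

Suppose that both sides have three. For each vertex $b$ of $L(u)$, the set $u\cap b$ lies on two unit circles whose centres are at distance $1$. These circles meet in two points at distance $\sqrt3$, so $u\cap b$ is a single point. In particular, $ub$ is not an edge of $G$, and so every member containing $u$ is short. The points obtained from the two sides form unit equilateral triangles $x_1x_2x_3$ and $y_1y_2y_3$. Each $x_i$ is at distance less than $1$ from at least two of the $y_j$, so it is not one of the $y_j$.

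These six distinct points lie in $u$ and form a set of diameter $1$. Any two diameters of a planar set intersect (the standard fact behind \cite{hp}), and an end of a diameter cannot be interior to another diameter. Therefore $y_1y_2$ meets the interiors of all three sides of $x_1x_2x_3$, which no segment does.

So one side of $L(u)$ has two vertices. Every vertex of the other side is joined to both, and since degrees are even, that side has two vertices as well. Thus every $L(u)$ is a $4$-cycle. If $L(u)=bcb'c'$, then $L(b)=ucu'c'$ for some block $u'$. Both $L(c)$ and $L(c')$ then have the vertices $u,b,u',b'$. Hence the eight triangles of the octahedron with opposite pairs $\{u,u'\}$, $\{b,b'\}$, $\{c,c'\}$ are members, and no other member contains any of these blocks. The system is partitioned into such octahedra. The triangles of each sum to zero, so the system is not essential.
\end{proof}

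\begin{lemma}\label{l:12}
The distances satisfy $d_1=d_2$.
\end{lemma}
\begin{proof}
Otherwise $d_1>d_2=d_3=d_4=d_5$, by Lemmas~\ref{l:45} and~\ref{l:24}. Label each block by the block of colour $1$ that it meets, if there is one. A cell containing a block of colour $1$ then carries a single label. Call the other cells of $\mathcal Z$ \emph{small}. They lie in the subgraph $H$ of $G$ induced by the colours $2,3,4,5$. By Lemma~\ref{l:contact}, $H$ has maximum degree at most $3$.

A path $uvw$ lies in at most one small cell. Indeed, if $u$ and $w$ are adjacent, the cell is the triangle $uvw$; if not, its fourth block is the unique neighbour of $u$ of the remaining colour. Hence an edge lies in at most two small cells. Call it \emph{inner} if it lies in two. An edge lying in exactly one small cell also lies in a cell with a block of colour $1$, so its ends have the same label.

If two edges at a block are inner, then it has three edges in $H$ and each pair of them lies in a small cell, so all three are inner. Call such a block \emph{full}. A small cell with no full block has no two consecutive inner edges. Its length is $3$ or $4$, so it carries at most two labels.

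Group the small cells into \emph{clusters}, the classes of the equivalence relation generated by sharing an edge. It is claimed that a cluster with a full block $v$ has at most ten blocks. Let $X$ be the union of the three small cells at $v$. In $X$, the block $v$ and its three neighbours have degree $3$, there are at most three other blocks, and every edge has an end of degree $3$.

Add the other cells of the cluster to $X$ one at a time, each sharing an edge with the current $X$. This edge has an end of degree $3$, so the new cell shares a path of two edges with $X$ and brings at most one new block. Each new edge therefore has an old end, whose degree rises from $2$ to $3$. So every edge still has an end of degree $3$. A new block has degree $2$ and raises the degrees of two old blocks. Thus the number of blocks of degree $2$, which is initially at most three, never increases, and decreases whenever a block is added. This proves the claim.

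Merge the cells of each cluster that has a full block. The inner edges cancel, and every remaining edge joins blocks with the same label. Now $w_\rho$ vanishes on every member of an essential system, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $A_1,\dots,A_5$ cover the plane, then $d_1=\dots=d_5$ by Lemmas~\ref{l:45}, \ref{l:24} and~\ref{l:12}. Colour each point by the least $i$ for which it belongs to the original set $A_i$. This five-colouring has no monochromatic pair at distance $d_1$, which, after scaling, contradicts \cite{openai}.

For the second statement, the following cover uses the same ratios of distances as Woodall's colouring \cite{woodall}. Take the triangular lattice with side $1$, and place closed discs as follows.
\begin{itemize}
\item Centre discs of radius $0.43$ at the vertices. The proper three-colouring of the lattice divides them into three $\frac{\sqrt3}{2}$-block sets.
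\item Centre discs of radius $0.24$ at the centroids of the triangles. The two orientations of the triangles divide them into two $\frac12$-block sets.
\item Centre discs of radius $0.12$ at the midpoints of the edges. They form one $\frac14$-block set.
\end{itemize}
In each of the six sets, the centres are at least $2d$ apart and the radius is less than $d/2$, where $d$ is the stated distance. By symmetry, it is enough to cover the triangle with vertices $(0,0)$, $(\frac12,0)$ and $(\frac12,\frac{\sqrt3}{6})$. Each of its sides is covered by the two discs centred at the ends of that side, and all three discs contain the interior point $(0.41,0.07)$. Since the discs are convex, they cover the triangle.
\end{proof}

\end{document}
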